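\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\Waff}{W_{\rm aff}}

\begin{document}
\title{A shear-lag theory for the filamentous kagome lattice as a limit of diluted discrete models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the effective elastic energy of the randomly diluted kagome lattice of semiflexible filaments when the mean filament length $L$ is large. Let $\mu$ and $\kappa$ be the stretching and bending moduli. First, we prove the scaling law predicted by Mao, Stenull and Lubensky: the energy is asymptotic to its affine value times a function of $\tau=\kappa L^2/\mu$ alone. This function is given by a cell problem which is continuous along the filaments and discrete across them. Second, we show that the law holds uniformly in $\tau$ and enclose the function between two explicit ones that differ by less than $2.1\%$. In particular, the bending-dominated shear modulus is asymptotic to $c\,\kappa L^2$ with $1.41<c<1.45$, and the coherent-potential form of the crossover is not exact.
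\end{abstract}

\section{Introduction}

Paper, collagen gels and the actin cytoskeleton are networks of slender filaments, joined in pairs by crosslinks. At most four segments meet at a crosslink, and filaments have ends. Such a network has too few stretching constraints to be rigid, so it relies on the small bending stiffness of its filaments. Nevertheless, simulations show that long filaments mainly stretch and follow the applied strain almost affinely \cite{HLM,WF}. The crossover between these two responses is a central question of the subject, see the review \cite{BM}.

The oldest description of it is Cox's shear-lag theory \cite{Cox}. A filament occupying an interval $I$ is tied by springs to an affinely strained background, and its axial slip $f$ minimizes
\begin{equation}\label{eq:cox}
\int_I(1+f')^2+\lambda f^2\md s .
\end{equation}
Hedgepeth \cite{Hed} replaced the background by a discrete array of neighbouring filaments. In both theories the springs are postulated. In a crosslinked network they have to come from the bending of other filaments, which slip as well.

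The diluted kagome lattice is the basic planar lattice model in which this mechanism can be examined. It consists of three families of straight lines that cross in pairs. Each bond is kept with probability $p$, so the lines break into filaments of mean length about $L=1/|\log p|$. Mao, Stenull and Lubensky \cite{MSL} studied it by effective-medium theory and simulation. They predicted that near $p=1$ the shear modulus has the scaling form
\begin{equation}\label{eq:scaling}
G\approx G_0\,\Phi(\tau),\qquad \tau=\frac{\kappa L^2}{\mu},
\end{equation}
where $G_0$ is the modulus of the undiluted lattice and $\Phi$ rises from $0$ to $1$. Broedersz, Sheinman and MacKintosh \cite{BSM} found the corresponding law $G\propto\kappa L^2$ for stiff filaments on a three-dimensional lattice. For other approximate theories see \cite{HF,CMM}.

On the mathematical side, stochastic homogenization provides a formula for the effective energy at fixed parameters \cite{JKO,ACG}, and periodic frames with vanishing bending stiffness are treated in \cite{AS}. These results do not cover the joint limit $p\to1$, $\kappa/\mu\to0$. To our knowledge, neither \eqref{eq:scaling} nor the exponent in $G\propto\kappa L^2$ has been proved for this model.

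Here we start from the discrete energy
\[
\frac{\mu}{2}\sum_{\text{intact bonds}}(\text{elongation})^2+\frac{\kappa}{2}\sum_{\text{intact hinges}}(\text{change of direction})^2
\]
of \cite{MSL}, in linear elasticity, and let $p\to1$. Section~\ref{sec:not} describes the model and contains two rigidity estimates for the diluted lattice. We then distinguish two situations.
\begin{enumerate}
\item In the \emph{crossover regime} $\tau$ is fixed. Section~\ref{sec:cross} proves \eqref{eq:scaling} for the whole elasticity tensor and identifies $\Phi$, see Theorem~\ref{thm:main}. The three families of lines decouple, but adjacent parallel filaments do not. The limit is a shear-lag theory on $\R\times\Z$ in which the constant $\lambda$ of \eqref{eq:cox} becomes an explicit difference operator.
\item In the \emph{bending and stretching regimes} $\tau$ tends to $0$ or to $\infty$. Section~\ref{sec:ext} shows that the relative error in \eqref{eq:scaling} still vanishes and gives explicit bounds for $\Phi$, see Theorem~\ref{thm:uniform}.
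\end{enumerate}

The use of matching trial displacements and trial stresses, and the filling of holes by extension, are classical in homogenization \cite{JKO}. The main work lies in finding a stress that is exactly in equilibrium on the lattice and almost vanishes at every cut. We do not treat the three-dimensional lattices of \cite{BSM} or the rigidity threshold at small $p$.

\section{Notation, model assumptions}\label{sec:not}

\subsection{Basics}

The index $\alpha\in\{1,2,3\}$ is read modulo $3$. We put
\[
t_1=(1,0),\qquad t_2=(-\tfrac12,\tfrac{\sqrt3}{2}),\qquad t_3=(-\tfrac12,-\tfrac{\sqrt3}{2}),\qquad n_\alpha=t_\alpha^\perp,
\]
where $\perp$ is the counterclockwise rotation by a right angle. The macroscopic strain is a symmetric matrix $E\in\R^{2\times2}$, and $E_\alpha=t_\alpha\cdot Et_\alpha$. A \emph{rigid motion} is a map $x\mapsto c+\omega x^\perp$. Constants $C$ may change between occurrences and never depend on $p$.

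\subsection{Discrete model}

Let $\xi_\alpha(x)=n_\alpha\cdot x/\sqrt3+1/6$, so that $\xi_1+\xi_2+\xi_3=1/2$. For $m\in\Z$, the \emph{line} $(\alpha,m)$ is the set $\{\xi_\alpha=m\}$. The intersection points of lines are the \emph{sites}. They divide the lines into unit segments $b=[x,x+t_\alpha]$, the \emph{bonds}. The structure is periodic under $\Lambda=2\Z t_1+2\Z t_2$. A period cell has area $2\sqrt3$ and contains three sites and two bonds of each family. Translation by $2t_{\alpha+1}$ raises $\xi_\alpha$ by one, and translation by $2t_{\alpha+2}$ lowers it by one.

Every bond $b$ is a side of exactly one unit triangle $T(b)$. For $m\in\Z^3$, the triangles are the sets
\begin{align*}
&\{\xi_\alpha\ge m_\alpha\text{ for all }\alpha\},\quad m_1+m_2+m_3=0&&\text{(upward)},\\
&\{\xi_\alpha\le m_\alpha\text{ for all }\alpha\},\quad m_1+m_2+m_3=1&&\text{(downward)}.
\end{align*}
The two types alternate along each line. Every site $x$ is the common vertex of an upward triangle $T^+(x)$ and a downward triangle $T^-(x)$. Joining these two makes the triangles the vertices of a honeycomb graph $\mathbb H$.

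A \emph{hinge} $h=(x,\alpha)$ is the pair of collinear bonds $[x-t_\alpha,x]$ and $[x,x+t_\alpha]$. There are two hinges at each site. For a displacement $u$ of the sites, the elongation of $b=[x,x+t_\alpha]$ and the bending of $h$ are
\[
\delta_b=t_\alpha\cdot\bigl(u(x+t_\alpha)-u(x)\bigr),\qquad
\beta_h=n_\alpha\cdot\bigl(u(x+t_\alpha)-2u(x)+u(x-t_\alpha)\bigr).
\]
As is customary for this lattice (cf.\ \cite{SSML}), we also follow the rotations of the triangles. Let $\omega_T$ be half the curl of the affine interpolant of $u$ on $T$, and set
\[
\theta_x=\omega_{T^+(x)}-\omega_{T^-(x)},\qquad
a_b=\tfrac12\,t_\alpha\cdot\bigl(u(x)+u(x+t_\alpha)\bigr),\qquad
a_T=\sum_{b\subset T}a_b .
\]

\begin{lemma}\label{lem:kin}
There are signs $\iota_h\in\{\pm1\}$ such that, for every $u$ and every hinge $h$ at $x$,
\begin{align}
\theta_x&=\tfrac{2}{\sqrt3}\bigl(a_{T^+(x)}+a_{T^-(x)}\bigr),\label{eq:theta}\\
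|\iota_h\beta_h-\theta_x|&\le C\sum_{b\subset T^+(x)\cup T^-(x)}|\delta_b| .\label{eq:beta}
\end{align}
\end{lemma}
\begin{proof}
The vectors $t_\alpha$ run counterclockwise around upward triangles and clockwise around downward ones. Stokes' theorem gives $a_T=\pm\frac{\sqrt3}{2}\omega_T$, which proves \eqref{eq:theta}. The symmetric gradient of the interpolant on $T$ is a linear function of the three elongations. Hence $n_\alpha\cdot(u(x+t_\alpha)-u(x))$ differs from $\omega_T$ by at most $C\sum_{b\subset T}|\delta_b|$ if $[x,x+t_\alpha]\subset T$. Subtracting this relation for the two bonds of $h$ gives \eqref{eq:beta}.
\end{proof}

\subsection{Dilution, rescaling and stationary fields}

Write $p=\exp(-\e)$ and $L=1/\e$. Let $\Pi=(\Pi_m)_{m\in\Z}$ be independent Poisson processes of rate one on $\R$. The components of $\R\setminus\Pi_m$ are called \emph{filaments}. Take three independent copies $\Pi^1,\Pi^2,\Pi^3$ of $\Pi$. A bond $b$ on the line $(\alpha,m)$ is \emph{cut} if $\e\,t_\alpha\cdot x\in\Pi^\alpha_m$ for some $x\in b$, and \emph{intact} otherwise. Almost surely this is the Bernoulli dilution with parameter $p$. A hinge or a triangle is intact if all its bonds are. A triangle that is not intact is \emph{broken}.

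A \emph{stationary field on $\R\times\Z$} is a measurable function $g_m(s)$ of $\Pi$ that commutes with the shifts in $s$ and $m$. We write $\Ex[g]$ for $\Ex[g_0(0)]$, and $g^\alpha$ for the same function of $\Pi^\alpha$. We use three standard facts. If $\Ex[g^2]<\infty$, then $s\mapsto g_m(s)$ is continuous in mean square. If $g$ is locally absolutely continuous in $s$ and $g,g'$ are integrable, then $\Ex[g']=0$. Finally, if $g$ is integrable and $I$ is the filament containing $(0,0)$, then
\begin{equation}\label{eq:palm}
\Ex[g]=\Ex\Bigl[\frac1{|I|}\int_Ig_0(s)\md s\Bigr].
\end{equation}

A translation $z\in\Lambda$ acts on $\Pi^\alpha$ by the shift $(\e t_\alpha\cdot z,\,n_\alpha\cdot z/\sqrt3)$. A random field on sites, bonds, hinges or triangles is \emph{stationary} if it commutes with this action. For such a field, $\langle\,\cdot\,\rangle$ denotes the expectation of its sum over one period cell. By stationarity, terms inside $\langle\,\cdot\,\rangle$ may be reindexed as in a sum over the whole lattice.

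\subsection{Elastic energy}

For a stationary square-integrable displacement $v$ and $u=Ex+v$, set
\[
\calE(v)=\frac\mu2\bigl\langle\mathbf 1_{b\text{ intact}}\,\delta_b(u)^2\bigr\rangle+\frac\kappa2\bigl\langle\mathbf 1_{h\text{ intact}}\,\beta_h(u)^2\bigr\rangle .
\]
The effective energy per unit area is the quadratic form
\begin{equation}\label{eq:W}
W(E)=\frac1{2\sqrt3}\inf_v\calE(v).
\end{equation}
An affine displacement does not bend any hinge, so $W$ is at most
\[
\Waff(E)=\frac{\mu}{2\sqrt3}\sum_\alpha E_\alpha^2=\frac{\sqrt3\,\mu}{16}\bigl((\operatorname{tr}E)^2+2|E|^2\bigr).
\]
The shear modulus $G$ is defined by $W(E)=\frac12G\gamma^2$ for $E_{12}=\gamma/2$, $E_{11}=E_{22}=0$. The value belonging to $\Waff$ is $G_0=\sqrt3\mu/8$.

\begin{rem}
Formula \eqref{eq:W} is the usual one. Conditioning $v$ on the set of cut bonds does not raise $\calE$, so the Poisson representation has no effect on $W$. Moreover, $W(E)$ is the limit of the expected minimal energy per area in large boxes with boundary values $Ex$. One inequality follows by cutting off a stationary field near the boundary. For the other, tile the plane with boxes, insert the minimizers and average over the position of the tiling.
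\end{rem}

\subsection{Rigidity in the presence of cuts}

For a triangle $T$ put
\[
d_T(u)=\sum_{b\subset T}|\delta_b(u)|+\sum_{x\in T}|\theta_x(u)| ,
\]
where the second sum runs over the three vertices. Let $r_T(u)$ be the sum of $|\delta_b(u)|$ and $|\beta_h(u)|$ over the \emph{intact} bonds and hinges within distance $R$ of $T$. We call $T$ \emph{crowded} if it is broken and at least three cut bonds lie within distance $R$ of it. The absolute constant $R$ is fixed by the next lemma.

\begin{lemma}\label{lem:two}
If $R$ is large enough, then $d_T(u)\le Cr_T(u)$ for every $u$ and every broken triangle $T$ that is not crowded.
\end{lemma}
\begin{proof}
The graph $\mathbb H$ stays connected when $T$ and at most one further vertex $T'$ are removed. The remaining vertices at graph distance at most two from $T$ can then be joined by paths in a neighbourhood of $T$ whose size is independent of $T'$. Indeed, one set of paths serves for all distant $T'$, and only finitely many other positions remain. Choose $R$ so that this neighbourhood lies within distance $R$ of $T$.

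Up to translation there are finitely many patterns of cuts to consider. It therefore suffices to show that $r_T(u)=0$ implies $d_T(u)=0$. If $r_T(u)=0$, then $u$ is a rigid motion on each intact triangle nearby. By \eqref{eq:beta}, adjacent intact triangles carry the same motion. After subtracting it, we have $u=0$ on all intact triangles at graph distance at most two from $T$.

Consequently $u=0$ at all vertices of $T$ and of its three neighbours, except possibly at a vertex $x$ shared by two broken triangles. In that case $u$ vanishes at the four sites adjacent to $x$, and at least two of the four bonds at $x$ are intact. If two of them are not parallel, their elongations force $u(x)=0$. Otherwise they form an intact hinge, and its elongations and bending force $u(x)=0$.
\end{proof}

Crowded triangles will be cut out. Two broken triangles are \emph{linked} if they lie on a common hexagonal face of $\mathbb H$, and the connected components of this relation are \emph{clusters}. Triangles break independently with probability at most $3\e$. Counting connected sets gives
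\begin{equation}\label{eq:tail}
\mathbb P(T\text{ belongs to a cluster with }n\text{ elements})\le(C\e)^n .
\end{equation}
From now on $\e$ is so small that $C\e\le1/2$ here. All clusters are then finite.

Let $\calC$ be a cluster with $n$ elements, and take the union of the closed faces of $\mathbb H$ that contain a vertex of $\calC$. Faces that meet share an edge, so the outer boundary of this union is a simple cycle $\Gamma(\calC)$, with at most $18n$ vertices. These vertices do not belong to $\calC$, but each shares a face with a member of $\calC$. Hence they are intact triangles.

Different clusters use different faces. It follows that a triangle lies on at most three of the cycles, and that the open regions $U(\calC)$ enclosed by the cycles are nested or disjoint. By \eqref{eq:tail}, each point lies in only finitely many of these regions. A triangle is \emph{hidden} if, as a vertex of $\mathbb H$, it lies in $U(\calC)$ for some cluster $\calC$ that contains a crowded triangle. In particular, crowded triangles are hidden.

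\begin{lemma}\label{lem:fill}
Let $v$ be stationary and square-integrable, and let $u=Ex+v$. There is a stationary $\tilde v\in L^{3/2}$ such that $\tilde u=Ex+\tilde v$ agrees with $u$ on all triangles that are not hidden, and
\[
\bigl\langle\mathbf 1_{T\text{ hidden}}\,B_T\,d_T(\tilde u)\bigr\rangle\le C\e^{5/4}\,\langle B_T^{12}\rangle^{1/12}\,\langle r_T(u)^2\rangle^{1/2}
\]
for every stationary $B\ge0$.
\end{lemma}
\begin{proof}
Among the clusters that contain a crowded triangle, consider those for which $U(\calC)$ is maximal. Let $\calC$ be one of them, let $n=|\calC|$, and put $r_\calC=\sum_{T\in\Gamma(\calC)}r_T(u)$. Let $\rho$ be the rigid motion which has the same mean value and rotation as the interpolant of $u$ on the lexicographically first triangle of $\Gamma(\calC)$.

All bonds along $\Gamma(\calC)$, and all hinges between consecutive triangles of $\Gamma(\calC)$, are intact. By \eqref{eq:beta}, the gradient of the interpolant differs from $\nabla\rho$ by at most $Cr_\calC$ on each triangle of the cycle. Hence $|u-\rho|\le Cnr_\calC$ at their vertices. Set $\tilde u=\rho$ at every site whose two triangles both lie in $U(\calC)$, and leave all other values of $u$ unchanged. Then $d_T(\tilde u)\le Cnr_\calC$ for each of the at most $Cn^2$ triangles in $U(\calC)$.

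At a modified site we have $|\tilde v(x)|\le Cn(|E|+\max_{|x'-x|\le Cn}|v(x')|)$. By \eqref{eq:tail} and H\"older's inequality, $\tilde v\in L^{3/2}$.

Let $B_\calC$ be the maximum of $B$ on $U(\calC)$. Assigning each cluster to its first crowded triangle, we bound the left-hand side in the lemma by
\[
C\Bigl\langle\sum_\calC n^3B_\calC r_\calC\Bigr\rangle\le C\Bigl\langle\sum_\calC n^7B_\calC^2\Bigr\rangle^{1/2}\Bigl\langle\sum_\calC\frac{r_\calC^2}{n}\Bigr\rangle^{1/2}.
\]
The last factor is at most $C\langle r_T^2\rangle^{1/2}$, because each cycle has at most $18n$ vertices and each triangle lies on at most three cycles. A given triangle is crowded with probability at most $C\e^3$. H\"older's inequality and \eqref{eq:tail} therefore give
\[
\Bigl\langle\sum_\calC n^7B_\calC^2\Bigr\rangle\le C\sum_{n\ge1}n^7\min\{\e^3,(C\e)^n\}^{5/6}\bigl(n^2\langle B_T^{12}\rangle\bigr)^{1/6}\le C\e^{5/2}\langle B_T^{12}\rangle^{1/6}.\qedhere
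\]
\end{proof}

\section{Resulting theory in the crossover regime}\label{sec:cross}

\subsection{Difference operators}

For fields on $\R\times\Z$ define
\begin{equation}\label{eq:k}
(Sg)_m=g_{m+1},\qquad\Delta=S+S^{-1}-2,\qquad k=\tfrac43\bigl(10+S+S^{-1}\bigr).
\end{equation}
The symbol of $k$ is $\frac83(5+\cos q)$. Thus $\frac{32}{3}\le k\le16$, and $k^{-1}$ is a convolution in $m$ with an exponentially decaying kernel.

We transfer a field $g$ to the sites by
\[
(P_\alpha g)(x)=\begin{cases}
2g_m(\e t_\alpha\cdot x)&\text{if }\xi_\alpha(x)=m,\\
(g_m+g_{m+1})(\e t_\alpha\cdot x)&\text{if }\xi_\alpha(x)=m+\frac12 .
\end{cases}
\]
Each period cell contains two sites of the first kind and one of the second. If $g$ is stationary and square-integrable with $\Ex[g]=0$, the independence of the three families yields
\begin{equation}\label{eq:pattern}
\Bigl\langle\Bigl(\sum_\alpha E_\alpha P_\alpha g^\alpha\Bigr)^2\Bigr\rangle
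=\sum_\alpha E_\alpha^2\;\Ex\bigl[8g^2+(g+Sg)^2\bigr]
=\frac34\sum_\alpha E_\alpha^2\;\Ex[g\,kg].
\end{equation}

For fields $Z$ on the lattice we write $\nabla_\alpha Z=Z(\cdot+2t_\alpha)-Z$.

\subsection{Convergence of the energies}

Let $\calF$ be the Hilbert space of stationary fields $f$ that belong to $H^1$ on every filament and satisfy $\Ex[f^2+f'^2]<\infty$. Here $f'$ is the derivative inside the filaments, and $f$ may jump at the points of $\Pi$.

\begin{thm}\label{thm:main}
Fix $E$, $\mu>0$ and $\tau>0$, and let $\kappa=\tau\mu\e^2$. As $\e\to0$, we have $W(E)\to\Phi(\tau)\Waff(E)$, where
\begin{equation}\label{eq:Phi}
\Phi(\tau)=\min_{f\in\calF}\Ex\bigl[(1+f')^2+\tau f\,kf\bigr].
\end{equation}
More precisely, the following statements hold.
\begin{enumerate}
\item[(i)] \textup{(lower bound)} Every family of stationary square-integrable displacements $v_\e$ satisfies
\[
\liminf_{\e\to0}\calE(v_\e)\ge\mu\,\Phi(\tau)\sum_\alpha E_\alpha^2 .
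\]
\item[(ii)] \textup{(upper bound)} For every $f\in\calF$ with $\Ex[f]=0$ there are such displacements $v_\e$, independent of $\mu$ and $\kappa$, for which $u=Ex+v_\e$ satisfies
\begin{align*}
\tfrac12\bigl\langle\mathbf 1_{b\text{ intact}}\,\delta_b(u)^2\bigr\rangle&\le\Ex[(1+f')^2]\sum_\alpha E_\alpha^2,\\
\lim_{\e\to0}\tfrac12\e^2\bigl\langle\beta_h(u)^2\bigr\rangle&=\Ex[f\,kf]\sum_\alpha E_\alpha^2 .
\end{align*}
\end{enumerate}
\end{thm}

\begin{rem}
The functional in \eqref{eq:Phi} is coercive and strictly convex on $\calF$, so it has a unique minimizer. Varying by a constant shows that the minimizer has mean zero. Hence (i) and (ii) imply the convergence of $W(E)$.
\end{rem}

\begin{rem}
The theorem also identifies the distribution of tension. Let $f$ be the minimizer. By the parallelogram law, any asymptotically minimizing family is close in the energy norm to the one constructed for (ii). The elongation of an intact bond at $x$ on the line $(\alpha,m)$ therefore equals $E_\alpha(1+(f^\alpha_m)'(\e t_\alpha\cdot x))$, up to an error that vanishes in mean square.
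\end{rem}

\subsection{Proof of the lower bound}

We first pass to the dual of \eqref{eq:Phi}. Let $\calS$ be the space of stationary fields $\sigma$ that are locally absolutely continuous in $s$, vanish on $\Pi$ and satisfy $\Ex[\sigma^2+\sigma'^2]<\infty$. Put
\[
\calD(\sigma)=\Ex\bigl[2\sigma-\sigma^2-\tau^{-1}\sigma'\,k^{-1}\sigma'\bigr].
\]

\begin{lemma}\label{lem:dual}
We have $\Phi(\tau)=\max_{\calS}\calD$.
\end{lemma}
\begin{proof}
For $f\in\calF$ and $\sigma\in\calS$ the product $\sigma f$ has no jumps, so $\Ex[\sigma f'+\sigma'f]=0$. Completing the squares gives
\[
\Ex[(1+f')^2+\tau f\,kf]\ge\Ex\bigl[2\sigma(1+f')-\sigma^2+2\sigma'f-\tau^{-1}\sigma'k^{-1}\sigma'\bigr]=\calD(\sigma),
\]
with equality if $\sigma=1+f'$ and $\sigma'=\tau kf$.

Let $f$ be the minimizer and $\sigma=1+f'$. Then $\Ex[\sigma g'+\tau g\,kf]=0$ for all $g\in\calF$. Fix a polynomial on $[0,1]$ and rescale it to a function $g_I$ on each filament $I$. Test with the field that equals $g_I$ times the sign of $\int_I(\sigma g_I'+\tau g_I\,kf)$ on filaments longer than a fixed number, and zero elsewhere. By \eqref{eq:palm}, these integrals vanish almost surely. Since the polynomial was arbitrary, $\sigma'=\tau kf$ on each filament and $\sigma=0$ at both of its ends. Thus $\sigma\in\calS$, and equality holds.
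\end{proof}

To produce an equilibrium stress on the lattice, we need $\sigma$ to derive from a stress function.

\begin{prop}\label{prop:airy}
For every $\eta>0$ there are $\bar\sigma\in\R$ and a stationary field $y$, locally Lipschitz in $s$, such that
\[
\sigma=\bar\sigma+\Delta ky\in\calS,\qquad\calD(\sigma)\ge\Phi(\tau)-\eta,
\]
and $\operatorname{ess\,sup}_{|s|\le1}(|y_0(s)|+|y_0'(s)|)$ has finite moments of all orders.
\end{prop}
\begin{proof}
The moment condition is preserved by $k^{-1}$. It therefore suffices to construct $\chi=ky$.

\medskip\noindent 1. \emph{Bounded stresses.} The restriction of the maximizer of $\calD$ to a filament $I$ lies in $H^1_0(I)$. If $|I|\ge1/j$ and its $H^1(I)$-norm is at most $j$, replace it by the first $j$ terms of its sine series. Otherwise replace it by zero. By \eqref{eq:palm} and dominated convergence, these fields converge to the maximizer in $\calS$ as $j\to\infty$. We obtain $\sigma^0\in\calS$ such that $\calD(\sigma^0)\ge\Phi(\tau)-\eta/2$ and $|\sigma^0|+|(\sigma^0)'|$ is bounded by a deterministic constant.

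\medskip\noindent 2. \emph{Removal of the transversal average.} Put
\[
\bar\sigma=\Ex[\sigma^0],\qquad Q_J=\frac1{2J+1}\sum_{|j|\le J}S^j,\qquad g=Q_J(\sigma^0-\bar\sigma).
\]
The symmetric Laurent polynomial $1-Q_J$ vanishes at $S=1$, so it is divisible by $\Delta$. Hence there is a bounded Lipschitz stationary field $\chi^1$ with $\bar\sigma+\Delta\chi^1=\sigma^0-g$. The fields $g$ and $g'$ are bounded uniformly in $J$. The shift in $m$ is ergodic, so both tend to zero in $L^2$, and hence in $L^4$, as $J\to\infty$.

\medskip\noindent 3. \emph{Correction at the cuts.} Let $\zeta_m(s)=(1-\operatorname{dist}(s,\Pi_m))_+$. For each $s$ we solve
\begin{equation}\label{eq:w}
\mathcal Lw:=(1-\zeta)w-\zeta\Delta w=-\zeta g .
\end{equation}
This gives $w=0$ where $\zeta=0$, and $\Delta w=g$ on $\Pi$.

Call $m$ \emph{free} if $\Pi_m\cap[-2,2]=\emptyset$. Indices are free independently, with probability $\exp(-4)$. For $|s|\le1$, equation \eqref{eq:w} splits into finite systems between consecutive free indices $m_-<m_+$, with zero boundary values. The off-diagonal entries of $\mathcal L$ are nonpositive, and the positive function $1+\frac12(m-m_-)(m_+-m)$ is mapped to a function that is at least one. By the maximum principle each system is uniquely solvable, and its inverse has $\ell^\infty$-norm at most $n^2$, where $n=m_+-m_-$.

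The same argument applies around every $s$, and uniqueness shows that $w$ is stationary and locally Lipschitz. Differentiating \eqref{eq:w} gives $\mathcal Lw'=\zeta'(w+\Delta w)-(\zeta g)'$. Consequently, for almost every $|s|\le1$,
\[
|w_m(s)|+|w_m'(s)|\le Cn^4\max_{m_-<j<m_+}\bigl(|g_j(s)|+|g_j'(s)|\bigr)\qquad(m_-\le m\le m_+).
\]
For the interval containing $m=0$, the length $n$ has an exponential tail. This proves the moment condition for $w$. It also gives
\[
\Ex[w^2+w'^2]\le C\sum_{j\in\Z}\Ex\bigl[n^{16}\mathbf 1_{n\ge|j|}\bigr]^{1/2}\,\Ex[g^4+g'^4]^{1/2}\to0\qquad(J\to\infty).
\]
With $\chi=\chi^1+w$, the field $\bar\sigma+\Delta\chi=\sigma^0-g+\Delta w$ vanishes on $\Pi$ and tends to $\sigma^0$ in $\calS$. It remains to fix a large $J$.
\end{proof}

Fix $\eta$ and the corresponding $\bar\sigma$, $y$ and $\sigma$. Constants may now depend on these and on $E$ and $\tau$. For a triangle $T$ with barycentre $x_T$ put
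\[
B_T=1+\sum_\alpha\ \sum_{|m-\xi_\alpha(x_T)|\le5}\ \operatorname*{ess\,sup}_{|s-\e t_\alpha\cdot x_T|\le1}\bigl(|y^\alpha_m(s)|+|(y^\alpha_m)'(s)|\bigr).
\]
Each moment of $B_T$ is bounded independently of $\e$.

\begin{prop}\label{prop:stress}
For small $\e$ there are stationary bond forces $N_b$ and site moments $M_x$ with the following properties.
\begin{enumerate}
\item[(a)] For every stationary $v\in L^{3/2}$ we have $\langle N_b\delta_b(v)\rangle+\langle M_x\theta_x(v)\rangle=0$.
\item[(b)] If $b$ lies on the line $(\alpha,m)$ and $x$ is any point of $b$, then
\[
|N_b-E_\alpha\sigma_m^\alpha(\e t_\alpha\cdot x)|\le C\e B_{T(b)} .
\]
In particular $|N_b|\le CB_{T(b)}$ for all bonds, and $|N_b|\le C\e B_{T(b)}$ for cut bonds.
\item[(c)] We have $|M_x|\le C\e B_T$ for $x\in T$, and
\[
\lim_{\e\to0}\e^{-2}\langle M_x^2\rangle=4\,\Ex[\sigma'k^{-1}\sigma']\sum_\alpha E_\alpha^2 .
\]
\end{enumerate}
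\end{prop}
\begin{proof}
Let $Y=\sum_\alpha E_\alpha P_\alpha y^\alpha$ and $X_T=\sum_{x\in T}Y_x$. For a bond $b$ of the family $\alpha$ put $Z_b=(\nabla_{\alpha+1}\nabla_{\alpha+2}X)_{T(b)}$. We define
\[
M=-\tfrac2{\sqrt3}\nabla_1\nabla_2\nabla_3Y,\qquad
N_b=E_\alpha\bar\sigma-\tfrac43\bigl(\tfrac12Z_b+Z_{b+t_\alpha}+\tfrac12Z_{b+2t_\alpha}\bigr).
\]
These fields have all moments, so the products below are integrable.

\medskip\noindent(a) By \eqref{eq:theta} and summation by parts along each line,
\[
\langle M_x\theta_x\rangle=-\tfrac43\bigl\langle(\nabla_1\nabla_2\nabla_3X)_T\,a_T\bigr\rangle
=-\tfrac43\bigl\langle(\nabla_\alpha Z)_b\,a_b\bigr\rangle
=\tfrac43\bigl\langle Z_b\,(a_b-a_{b-2t_\alpha})\bigr\rangle,
\]
where $\alpha$ denotes the family of $b$. Now $a_b-a_{b-2t_\alpha}=\frac12\delta_b+\delta_{b-t_\alpha}+\frac12\delta_{b-2t_\alpha}$, so the right-hand side equals $\langle(E_\alpha\bar\sigma-N_b)\delta_b\rangle$. The elongations of two consecutive bonds add up to $t_\alpha\cdot\nabla_\alpha v$, which has mean zero. The constant term therefore drops out.

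\medskip\noindent(b) The operator $\nabla_\gamma$ applied to $P_\gamma y^\gamma$ only shifts $s$, by $2\e$. If $\gamma\ne\alpha$, this operator occurs in the definition of $Z_b$. Hence the family $\gamma$ contributes $O(\e B_{T(b)})$ to $N_b$.

In the contribution of the family $\alpha$ we may evaluate all terms at $s=\e t_\alpha\cdot x$, with an error of the same order. The sum of $P_\alpha y^\alpha$ over a triangle with a side on $(\alpha,m)$ then becomes $5y^\alpha_m+y^\alpha_{m+1}$ if the triangle points upward, and $5y^\alpha_m+y^\alpha_{m-1}$ otherwise. These two expressions add up to $\frac34(ky^\alpha)_m$. The operator $\nabla_{\alpha+1}\nabla_{\alpha+2}$ becomes $(S-1)(S^{-1}-1)=-\Delta$. Since the two types of triangles alternate along the line,
\[
N_b=E_\alpha\bigl(\bar\sigma+(\Delta ky^\alpha)_m(s)\bigr)+O(\e B_{T(b)}).
\]
For a cut bond, choose $x$ with $s\in\Pi^\alpha_m$. There $\sigma^\alpha_m$ vanishes.

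\medskip\noindent(c) The pointwise bound holds because each $P_\alpha y^\alpha$ is subjected to $\nabla_\alpha$. Mean-square continuity of $y'$ and the relation $\Delta y'=k^{-1}\sigma'$ give
\[
\e^{-1}M=\tfrac4{\sqrt3}\sum_\alpha E_\alpha P_\alpha(k^{-1}\sigma')^\alpha+o(1)
\]
in mean square. Since $k^{-1}\sigma'$ has mean zero, \eqref{eq:pattern} yields the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By homogeneity we take $\mu=1$, and we may assume that $\calE(v_\e)\le C$. Let $u=Ex+v_\e$. As $\kappa=\tau\e^2$,
\begin{equation}\label{eq:apriori}
\bigl\langle\mathbf 1_{b\text{ intact}}\,\delta_b(u)^2\bigr\rangle\le C,\qquad\langle r_T(u)^2\rangle\le C\e^{-2}.
\end{equation}
Let $\tilde u$ be given by Lemma~\ref{lem:fill}. The affine map $Ex$ has $\delta_b=E_\alpha$ and $\theta_x=0$. Proposition~\ref{prop:stress}(a) therefore gives
\begin{equation}\label{eq:work}
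\langle N_bE_\alpha\rangle=\langle N_b\delta_b(\tilde u)\rangle+\langle M_x\theta_x(\tilde u)\rangle .
\end{equation}
We divide the terms on the right into three groups.

\medskip\noindent 1. \emph{Bonds and vertices of hidden triangles.} By Lemma~\ref{lem:fill} and \eqref{eq:apriori}, these contribute at most $C\e^{5/4}\e^{-1}=C\e^{1/4}$. In all remaining terms $\tilde u$ can be replaced by $u$.

\medskip\noindent 2. \emph{Remaining cut bonds, and remaining vertices of broken triangles.} The broken triangle $T$ in question is not crowded, and the force or moment is at most $C\e B_T$. Lemma~\ref{lem:two} and H\"older's inequality bound the contribution by
\[
C\e\bigl\langle\mathbf 1_{T\text{ broken}}B_Tr_T(u)\bigr\rangle\le C\e\cdot\e^{5/12}\,\langle B_T^{12}\rangle^{1/12}\langle r_T(u)^2\rangle^{1/2}\le C\e^{5/12}.
\]

\medskip\noindent 3. \emph{All other terms.} These belong to intact bonds, or to sites whose two triangles are intact. For such a bond, $N_b\delta_b\le\frac12\delta_b^2+\frac12N_b^2$. At such a site both hinges are intact, and \eqref{eq:beta} gives
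\[
M_x\theta_x\le\frac\kappa2\sum_{h\text{ at }x}\beta_h^2+\frac{M_x^2}{4\kappa}+C|M_x|\sum_{b\subset T^+(x)\cup T^-(x)}|\delta_b| .
\]
The last term contributes at most $C\e$, by \eqref{eq:apriori} and Proposition~\ref{prop:stress}(c).

\medskip
Inserting the three estimates into \eqref{eq:work}, we arrive at
\[
\calE(v_\e)\ge\bigl\langle N_bE_\alpha-\tfrac12N_b^2\bigr\rangle-\frac{\langle M_x^2\rangle}{4\tau\e^2}-C\e^{1/4}.
\]
A period cell contains two bonds of each family. By Proposition~\ref{prop:stress}(b) and (c), the right-hand side tends to
\[
\calD(\sigma)\sum_\alpha E_\alpha^2\ge(\Phi(\tau)-\eta)\sum_\alpha E_\alpha^2 .
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Exactly two lines pass through each site, and their directions are independent. We can therefore define a stationary displacement by requiring
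\[
t_\alpha\cdot v_\e(x)=\e^{-1}E_\alpha f^\alpha_m(\e t_\alpha\cdot x)
\]
for both lines $(\alpha,m)$ through $x$. An intact bond corresponds to an interval of length $\e$ inside a filament, and $\delta_b(u)$ is $E_\alpha$ times the average of $1+(f^\alpha_m)'$ over this interval. Jensen's inequality proves the first assertion.

Mean-square continuity of $f$ shows that $\e\,\delta_b(v_\e)\to0$ in $L^2$ for every bond, whether cut or not. In the same way, \eqref{eq:theta} gives
\[
\e\,\theta_x(v_\e)=\tfrac2{\sqrt3}\sum_\alpha E_\alpha(P_\alpha f^\alpha)(x)+o(1)\quad\text{in }L^2 .
\]
Indeed, the two lines through $x$ each contribute a side to both $T^+(x)$ and $T^-(x)$, while the third family contributes the two adjacent lines on either side of $x$. By \eqref{eq:beta}, $\e\,\iota_h\beta_h(u)$ has the same expansion for each of the two hinges at $x$. The second assertion now follows from \eqref{eq:pattern}.
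\end{proof}

\section{Resulting theory in the bending and stretching regimes}\label{sec:ext}

\subsection{Uniform asymptotics}

We now allow $\kappa/\mu$ to depend on $p$ in an arbitrary way. The explicit function in the following theorem,
\[
\Psi(\lambda)=\int_0^\infty\exp(-\ell)\tanh^2\bigl(\tfrac12\sqrt\lambda\,\ell\bigr)\md\ell ,
\]
is the value of Cox's problem \eqref{eq:cox} per unit length for exponentially distributed filaments. It satisfies $\Psi(\lambda)\sim\lambda/2$ as $\lambda\to0$ and $1-\Psi(\lambda)\sim2/\sqrt\lambda$ as $\lambda\to\infty$.

\begin{thm}\label{thm:uniform}
The function $\Phi$ and the effective energy have the following properties.
\begin{enumerate}
\item[(i)] For every $\tau>0$,
\begin{equation}\label{eq:bounds}
\Psi\bigl(\tfrac{16\sqrt6}{3}\,\tau\bigr)\le\Phi(\tau)<\Psi\bigl(\tfrac{40}{3}\,\tau\bigr).
\end{equation}
Moreover, as $\tau\to0$,
\[
\frac{\Phi(\tau)}{\tau}\to c_0:=\min\bigl\{\Ex[f\,kf];\ f\in\calF,\ f'=-1\bigr\}\in\bigl[\tfrac{8\sqrt6}{3},\tfrac{20}{3}\bigr].
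\]
\item[(ii)] We have
\[
\lim_{p\to1}\ \sup_{\mu,\kappa>0}\ \sup_{E\ne0}\ \Bigl|\frac{W(E)}{\Phi(\kappa L^2/\mu)\,\Waff(E)}-1\Bigr|=0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
Let $p\to1$. Then $G/G_0\to1$ if and only if $\kappa L^2/\mu\to\infty$. If $\kappa L^2/\mu\to0$, then
\[
G\sim\tfrac{\sqrt3}{8}c_0\,\kappa L^2,\qquad\sqrt2\le\tfrac{\sqrt3}{8}c_0\le\tfrac{5\sqrt3}{6}.
\]
In all regimes the planar Poisson ratio tends to its affine value $1/3$.
\end{rem}

\begin{rem}
The function $\Psi$ is an infimum of affine functions of $\lambda$, hence concave, and $\Psi(0)=0$. The two sides of \eqref{eq:bounds} therefore differ by a factor of at most $5/(2\sqrt6)<1.021$. For $p$ close enough to $1$, the formula $G\approx G_0\Psi(13.2\,\kappa L^2/\mu)$ is accurate to $1.1\%$ for all $\kappa$ and $\mu$.
\end{rem}

\begin{rem}
Near $p=1$, a coherent-potential closure of the kind used in \cite{MSL} leads to a crossover function of the form
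\[
\Phi_A(\tau)=\frac{(\sqrt{1+A\tau}-1)^2}{A\tau}
\]
with a constant $A>0$. No choice of $A$ makes it exact. Indeed, $1-\Phi_A(\tau)\sim2/\sqrt{A\tau}$ as $\tau\to\infty$, which is compatible with \eqref{eq:bounds} only if $\frac{16\sqrt6}{3}\le A\le\frac{40}{3}$. On the other hand, $\Phi_A(\tau)\sim A\tau/4$ as $\tau\to0$. For such $A$ this is too small by a factor between $1.95$ and $2.05$.
\end{rem}

\subsection{Proof of the bounds for the cell problem}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(i)]
Fix $\lambda>0$. On a filament of length $\ell$, with $s$ measured from its midpoint, the minimizer of \eqref{eq:cox} and its tension are
\[
f^\lambda(s)=-\frac{\sinh(\sqrt\lambda s)}{\sqrt\lambda\cosh(\sqrt\lambda\ell/2)},\qquad\sigma^\lambda=1+(f^\lambda)' .
\]
We have $(\sigma^\lambda)'=\lambda f^\lambda$, and $\sigma^\lambda$ vanishes at both ends. The minimal value is $\ell-\frac2{\sqrt\lambda}\tanh(\frac12\sqrt\lambda\ell)$. Averaging against $\exp(-\ell)\md\ell$ and integrating by parts gives
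\[
\Ex\bigl[(\sigma^\lambda)^2+\lambda(f^\lambda)^2\bigr]=\Ex\bigl[2\sigma^\lambda-(\sigma^\lambda)^2-\lambda^{-1}((\sigma^\lambda)')^2\bigr]=\Psi(\lambda).
\]
The variables $f^\lambda_m(0)$, $m\in\Z$, are independent and centred. When $f^\lambda$ is inserted into \eqref{eq:Phi}, or $\sigma^\lambda$ into $\calD$, only the diagonal entries of $k$ and $k^{-1}$ therefore contribute. These are
\[
\frac{40}{3}\qquad\text{and}\qquad\frac1{2\pi}\int_0^{2\pi}\frac{3\md q}{8(5+\cos q)}=\frac3{16\sqrt6}.
\]
Taking $\lambda=\frac{40}3\tau$ in \eqref{eq:Phi} and $\lambda=\frac{16\sqrt6}3\tau$ in Lemma~\ref{lem:dual} proves \eqref{eq:bounds} with weak inequalities.

If the upper bound were an equality, $f^\lambda$ would be the minimizer in \eqref{eq:Phi}. The proof of Lemma~\ref{lem:dual} would then give $kf^\lambda=\frac{40}3f^\lambda$, that is, $f^\lambda_{m+1}+f^\lambda_{m-1}=0$. This is impossible for independent, centred, nonzero variables.

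The class defining $c_0$ is nonempty, since it contains minus the signed distance from the midpoint of the filament. Clearly $\Phi(\tau)/\tau\le c_0$. Hence the minimizers $f_\tau$ of \eqref{eq:Phi} satisfy $\Ex[f_\tau\,kf_\tau]\le c_0$ and $\Ex[(1+f_\tau')^2]\le c_0\tau$. Every weak limit point $f$ in $\calF$, as $\tau\to0$, has $f'=-1$. Lower semicontinuity gives $\liminf_{\tau\to0}\Phi(\tau)/\tau\ge c_0$. The range of $c_0$ follows from \eqref{eq:bounds}.
\end{proof}

\subsection{Proof of the uniform convergence}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(ii)]
Fix $E\ne0$. By homogeneity, $W(E)/\Waff(E)$ depends only on $\e$ and $\tau$. Call it $F_\e(\tau)$. Both $F_\e$ and $\Phi$ are infima of affine functions of $\tau$ with nonnegative coefficients. Thus both are nondecreasing, their quotients by $\tau$ are nonincreasing, and both are at most one.

Let $\e_j\to0$ and $\tau_j\to\tau_*\in[0,\infty]$. We show that $F_{\e_j}(\tau_j)/\Phi(\tau_j)\to1$.

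If $0<\tau_*<\infty$, this follows from Theorem~\ref{thm:main} at $\tau_*$ and the two monotonicity properties.

If $\tau_*=\infty$, then $\liminf F_{\e_j}(\tau_j)\ge\Phi(\tau)$ for every fixed $\tau$. By \eqref{eq:bounds}, $\Phi(\tau)\to1$ as $\tau\to\infty$, which gives the claim.

If $\tau_*=0$, then $\liminf F_{\e_j}(\tau_j)/\tau_j\ge\Phi(\tau)/\tau$ for every fixed $\tau$, so the lower limit is at least $c_0$. Conversely, the minimizer defining $c_0$ has mean zero, as one sees by adding a constant. The displacements associated with it in Theorem~\ref{thm:main}(ii) do not stretch any intact bond, and they do not depend on $\tau$. They show that
\[
\limsup_{\e\to0}\ \sup_{\tau>0}\frac{F_\e(\tau)}{\tau}\le c_0 .
\]
Hence $F_{\e_j}(\tau_j)/\tau_j\to c_0$, and part (i) gives the claim.

Along every such sequence, the quadratic forms $W/(\mu\Phi(\tau_j))$ thus converge pointwise to the positive definite form $\Waff/\mu$ on the symmetric matrices. The convergence is then uniform on the unit sphere, which proves (ii).
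\end{proof}

\end{document}
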